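\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\an}{\mathrm{an}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title[Uniform bounds on torsion in cohomology]{Uniform bounds on torsion in cohomology for families with maximally unipotent monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Let $V$ be a piece of the $i$th cohomology of a smooth projective family over a curve $U$, defined over a number field $K$. A boundary point of $U$ is \emph{maximally unipotent} if its local monodromy on $V$ is a single unipotent Jordan block of size $i+1$, as happens in the Dwork pencil. Assuming the $abc$ Conjecture, we prove for $2j\neq i$ that the groups
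\[\left(V_t\otimes\QQ/\ZZ(j)\right)^{\operatorname{Gal}(\overline{K}/K)}\]
have bounded order as $t$ ranges over $U(K)$, provided that the base has positive genus and one such point, or genus zero and three. Without $abc$, we obtain the bound for all $t$ whose conductor at a maximally unipotent point exceeds a fixed power of the multiplicative height. Both results come from an unconditional constraint on the fibres which have a Galois-stable line modulo a large prime.
\end{abstract}


\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$. By the theorems of Mazur~\cite{mazur} and Merel~\cite{merel}, the order of the torsion subgroup of $E(K)$ is bounded in terms of $K$ alone. This subgroup is the part of $H^1(E_{\overline{K}}, \QQ/\ZZ(1))$ fixed by $G_K=\operatorname{Gal}(\overline{K}/K)$. For any smooth projective variety $X$, the Weil conjectures show that $H^i(X_{\overline{K}}, \QQ/\ZZ(j))^{G_K}$ is finite when $2j\neq i$, and one may ask whether its order stays bounded as $X$ moves in a family. For $i=j=1$ this is the torsion conjecture for abelian varieties. For $i=3$ and $j=2$ the group contains the Galois-invariant torsion in the Chow group $\operatorname{CH}^2(X_{\overline{K}})$ (see~\cite{ctss}).

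When the base is a curve, the uniform open image theorem of Cadoret and Tamagawa~\cite{ct} bounds the $\ell$-primary part for each prime $\ell$, so the problem is to bound the primes which occur. For families of abelian varieties, Ellenberg, Hall and Kowalski~\cite{ehk} showed that each large prime occurs for only finitely many fibres. Bounds on the primes themselves follow from conjectures of Szpiro type, by work of Hindry and Silverman~\cite{hs} for elliptic curves and of Gao and Gu~\cite{gg} in higher dimension. In the same direction, Turcas~\cite{turcas} has deduced a positive answer to Serre's uniformity question from the Bombieri--Lang Conjecture. These conditional arguments use the group law, or pass to the quotient by a finite subgroup, and neither is available for a class in the middle cohomology of a Calabi--Yau threefold. Here we give an argument which uses a degeneration of the family instead.

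Let $B$ be a smooth, projective, geometrically connected curve of genus $g$ over $K\subseteq\CC$. Let $U=B\setminus\Sigma$ be a non-empty open set, and let $f:X\to U$ be smooth and projective. Fix $i\geq 1$, and write $H$ for the local system $R^if_*\ZZ$ on $U(\CC)$, modulo torsion. By a \emph{piece} of $H$ we mean a non-zero saturated local subsystem $V$ such that $V\otimes\ZZ_\ell$ is stable under the arithmetic fundamental group of $U$ for every $\ell$. For instance, $H$ is itself a piece if it is non-zero. For $t\in U(K)$ we set
\[T_j(t)=\left(V_t\otimes \QQ/\ZZ(j)\right)^{G_K}.\]
Let $\gamma_\sigma$ be the local monodromy of $V$ at $\sigma\in\Sigma(K)$. We call $\sigma$ \emph{maximally unipotent} if $V$ has rank $i+1$ and $\gamma_\sigma$ is unipotent with a single Jordan block. The standard example is the Dwork pencil
\begin{equation}\label{eq:dwork}tx_0^5+x_1^5+x_2^5+x_3^5+x_4^5=5x_0x_1x_2x_3x_4,\end{equation}
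with $V$ the rank $4$ part of $H^3$ fixed by the diagonal symmetries, and $\sigma=0$ (see~\cite[Section~1]{hst}).

Fix a Weil height $h\geq 1$ on $B$ relative to a divisor of degree one, and a smooth model of $B$ over the ring of $S$-integers of $K$, for a finite set of places $S$ containing the archimedean ones. For $v\notin S$, let $e_v(t, \sigma)$ be the multiplicity with which $t$ meets $\sigma$ at $v$. Thus $e_v(t, 0)=\max\{0, v(t)\}$ on $\PP^1$. We write $\deg(v)=[K:\QQ]^{-1}\log\operatorname{Norm}(v)$ and
\[N_\sigma(t)=\sum_{\substack{v\notin S\\ e_v(t, \sigma)>0}}\deg(v).\]
Enlarging $S$ changes $N_\sigma$ by a bounded amount, and we will do so freely.

Our first theorem says that a fibre with the analogue of an $\ell$-isogeny meets a maximally unipotent point in something close to an $\ell$th power.

\begin{theorem}\label{th:lines}
Let $\sigma$ be maximally unipotent for $V$. After enlarging $S$, there is a constant $C$ with the following property. If $\ell\geq C$ is prime, $t\in U(K)$, and $V_t/\ell V_t$ contains a $G_K$-stable line, then
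\[\sum_{\substack{v\notin S,\ v\nmid \ell\\ \ell\,\nmid\, e_v(t, \sigma)}}e_v(t, \sigma)\deg(v)\leq C\left(\sqrt{h(t)+\log\ell}+\frac{h(t)}{\ell}\right).\]
\end{theorem}

A stable line is a rational point $P$ on a cover of $B$ whose degree grows with $\ell$. Only one point $Q$ of this cover above $\sigma$ is unramified, and $P$ must be close to $Q$ at each place in the sum. On a cover of large degree, a single point can account for only a small part of the height of $P$, by Weil's decomposition theorem. The difficulty is that the error term in that theorem depends on the cover, for which we have no equations. We prove a version in which the cover enters only through its degree and the radii of convergence of its branches at $P$ and $Q$. We then bound the radii at $Q$ independently of $\ell$, even at the places above $\ell$, by observing that the line attached to $Q$ comes from the dual complex of the singular fibre.

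Quantitative forms of Weil's theorem go back to Sprind\v{z}uk and Bombieri (see~\cite{bombieri}), and ours is proved with an interpolation determinant, in the manner of Laurent~\cite{laurent}. That classes of weight zero are topological in non-archimedean geometry is an insight of Berkovich~\cite{berkweight}. The plan of playing an estimate of Runge type against a lower bound for the height in terms of $\ell$ is that of Bilu and Parent~\cite{bp}, who had modular units at their disposal. In the present setting it gives the following.

\begin{theorem}\label{th:radical}
Let $\sigma$ be maximally unipotent for $V$, let $2j\neq i$, and let $\delta>0$. Then $\#T_j(t)$ is bounded as $t$ ranges over the points of $U(K)$ with $N_\sigma(t)\geq\delta h(t)$.
\end{theorem}

For the pencil~\eqref{eq:dwork} over $\QQ$, this covers every $t=a/b$ in lowest terms with $a$ squarefree and $|b|\leq |a|^A$, for any fixed $A$. Such a fibre may have bad reduction at all small primes, so the bound cannot be read off from any one prime of good reduction.

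The $abc$ Conjecture removes the condition on $t$ when the family degenerates often enough. Put $m_\sigma=\infty$ if $\sigma$ is maximally unipotent. Otherwise, let $m_\sigma$ be the least $m\geq 1$ such that $1$ is an eigenvalue of $\gamma_\sigma^m$, which exists by the monodromy theorem.

\begin{theorem}\label{th:abc}
Assume the $abc$ Conjecture for $K$, and let $2j\neq i$. Suppose that there are distinct points $\sigma_1, \dots, \sigma_n\in\Sigma(K)$ with
\begin{equation}\label{eq:chi}\chi=2g-2+\sum_{k=1}^n\left(1-\frac{1}{m_{\sigma_k}}\right)>0.\end{equation}
Then $\#T_j(t)$ is bounded as $t$ ranges over all of $U(K)$. In particular, this holds if $g\geq 1$ and there is a maximally unipotent point, or if $g=0$ and there are three.
\end{theorem}

A proof of the $abc$ Conjecture has recently been announced~\cite{openai}. We do not rely on it, and keep the conjecture as a hypothesis.

The monodromy of~\eqref{eq:dwork} at infinity has the primitive fifth roots of unity as its eigenvalues. So after the substitution $t=s^2-1$, the points $s=1, -1, \infty$ give $\chi=4/5$, and Theorem~\ref{th:abc} bounds the torsion for all $s\in K$ at which the fibre is smooth. We do not settle the question for every family over a curve. For the pencil~\eqref{eq:dwork} itself one has $\chi=-1/5$, and there we prove only Theorem~\ref{th:radical}.

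In Section~\ref{sec:local} we construct the covers and estimate the radii of convergence of their branches. Section~\ref{sec:lines} combines these estimates through the product formula to prove Theorem~\ref{th:lines}, and Section~\ref{sec:torsion} deduces Theorems~\ref{th:radical} and~\ref{th:abc}.


\section{Local estimates}\label{sec:local}

For each place $v$ of $K$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value, and fix an embedding of $\overline{K}$ in the completed algebraic closure $\CC_v$ of $K_v$. We put $n_v=[K_v:\QQ_v]/[K:\QQ]$, and write $\mathrm{h}(x)=\sum_v n_v\log^+|x|_v$ for the height of an algebraic number. The letter $C$ denotes a constant which may change from line to line. This constant, the set $S$, and the meaning of ``large $\ell$'' depend on the fixed data, but never on $\ell$ or $t$.

For large $\ell$ the integral cohomology of the fibres has no $\ell$-torsion, so $V/\ell V$ is a lisse subsheaf of $R^if_*\FF_\ell$ on $U$. Let $Y_\ell\to B$ be the smooth compactification of the finite \'{e}tale cover of $U$ which parametrizes lines in $V/\ell V$. This curve need not be connected.

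Choose $S$ so that $\Sigma$ extends to a divisor which is \'{e}tale over the $S$-integers, with complement $\mathcal{U}$, and so that $f$ extends to a smooth projective morphism over $\mathcal{U}$. By smooth and proper base change, $V/\ell V$ extends to a lisse sheaf on $\mathcal{U}[1/\ell]$.

\begin{lemma}\label{lem:inertia}
Let $\ell$ be large, let $\sigma\in\Sigma(K)$ and $t\in U(K)$, and let $v\notin S$ be a place with $v\nmid\ell$ and $e=e_v(t, \sigma)>0$. In a suitable basis of $V_t/\ell V_t$, the image of the inertia group at $v$ is generated by $\gamma_\sigma^e$.
\end{lemma}

\begin{proof}
Let $p$ be the residue characteristic. Let $R$ be the strict henselization of the model of $B$ at the reduction of $\sigma$, and let $w\in R$ be an equation for $\sigma$. The generic point of $w=0$ has characteristic zero, so Abhyankar's Lemma~\cite[XIII, Section~5]{sga1} shows that every connected finite \'{e}tale cover of $\operatorname{Spec}R[1/w]$ is obtained by adjoining $w^{1/m}$, with $p\nmid m$. The fundamental group is therefore procyclic, and is generated by the local monodromy at $\sigma$. Since $v(w(t))=e$, the inertia group at $v$ maps onto the subgroup of $e$th powers.
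\end{proof}

For the rest of this section and the next, we fix a maximally unipotent point $\sigma$, and a generator $\xi$ of the rank one lattice fixed by $\gamma_\sigma$. For large $\ell$, the reduction of $\gamma_\sigma$ modulo $\ell$ is a single Jordan block of order $\ell$. The same is then true of $\gamma_\sigma^e$ whenever $\ell\nmid e$, and so $\gamma_\sigma^e$ preserves exactly one line modulo $\ell$, the one spanned by $\xi$.

\begin{lemma}\label{lem:cover}
For large $\ell$, there is exactly one geometric point $Q$ above $\sigma$ at which $Y_\ell\to B$ is unramified, and it is $K$-rational. The component $Y$ containing $Q$ is geometrically connected, and its degree over $B$ lies between $\ell+1$ and $\ell^{i+1}$.
\end{lemma}

\begin{proof}
The points above $\sigma$ correspond to the orbits of $\gamma_\sigma$ on lines. One orbit is a singleton, and the others have length $\ell$. So $Q$ is unique and hence rational, and a connected curve with a rational point is geometrically connected.

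The local system $V\otimes\QQ$ is semisimple~\cite[4.2.6]{hodge}. If the line $\QQ\xi$ were stable under the monodromy group, it would have a non-zero $\gamma_\sigma$-stable complement, and this would contain a second fixed vector. So some element $\gamma$ of the monodromy group has $\gamma\xi\wedge\xi\neq 0$, and this remains true modulo all large $\ell$. Thus $Y$ has degree greater than one, and contains a point above $\sigma$ with ramification index $\ell$. The upper bound comes from counting lines.
\end{proof}

Choose $z\in K(B)$ with a simple zero at $\sigma$. Let $\Sigma_0\subseteq\PP^1(\overline{K})$ consist of $0$, $\infty$, the points of $z(\Sigma)$, and the branch values of $z$. Theorem~\ref{th:lines} is trivial for any finite set of $t$, so we may replace $U$ by $z^{-1}(\PP^1\setminus\Sigma_0)$. We enlarge $S$ so that the points of $\Sigma_0$ have distinct reductions outside $S$, and so that $z$ extends to a finite \'{e}tale map from $\mathcal{U}$ to the complement of $\Sigma_0$ over the $S$-integers. We also require that for $v\notin S$ the function $z$ be a local equation for the section $\sigma$, so that it identifies the residue disk of $\sigma$ with the open unit disk.

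We now view $Y$ as a cover of the $z$-line, and let $\mathcal{O}$ be the integral closure of $K[z]$ in $K(Y)$. Suppose that $z$ is finite and unramified at $P\in Y(K)$. We say that \emph{the branch at $P$ has radius at least $r$ at $v$} if the Taylor series at $P$ of every element of $\mathcal{O}$ converges for $|z-z(P)|_v<r$. In that case, evaluating these series at a point $x\in K_v$ of the disk gives a point of $Y(K_v)$ above $x$, which we call the \emph{value of the branch} at $x$.

\begin{lemma}\label{lem:cusp}
There are numbers $0<r_v\leq 1$, independent of $\ell$, such that for all large $\ell$ the branch at $Q$ has radius at least $r_v$ at every place $v$. After enlarging $S$, we may take $r_v=1$ for all $v\notin S$, including those above $\ell$.
\end{lemma}

\begin{proof}
For archimedean $v$, take $r_v\leq 1$ so small that the punctured disk $0<|z|_v<r_v$ avoids $\Sigma_0$. Since $z$ is unramified at $Q$, the component above this punctured disk which is adjacent to $Q$ has degree one, as required.

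To treat the other places, we first describe $\xi$ combinatorially. Over $\overline{K}$, extend $f$ to a morphism $\overline{f}:\overline{X}\to B$ from a smooth projective variety, in such a way that the reduced fibre $X_\sigma=E_1\cup\cdots\cup E_d$ has simple normal crossings. After blowing up strata, we may assume that each intersection $E_J=\bigcap_{k\in J}E_k$ is connected or empty. Let $\Gamma$ be the simplicial complex of those $J$ with $E_J\neq\emptyset$.

Let $Z$ be any topological space covered by closed sets $Z_1, \dots, Z_d$, with $Z_J=\emptyset$ for $J\notin\Gamma$. The constant sheaf $\ZZ$ is resolved by the sheaves $\bigoplus_{\#J=q+1}\ZZ_{Z_J}$, for $q\geq 0$. Taking constant sections gives a map
\begin{equation}\label{eq:nerve}H^i(\Gamma, \ZZ)\to H^i(Z, \ZZ),\end{equation}
which is compatible with continuous maps $Z'\to Z$ carrying each $Z_k'$ into $Z_k$.

For $Z=X_\sigma(\CC)$, the image of~\eqref{eq:nerve} spans the weight zero part $W_0H^i(X_\sigma, \QQ)$. We use three facts about the limit mixed Hodge structure $H_{\lim}$ at $\sigma$ (see~\cite[Chapter~11]{ps}). Its weights lie between $0$ and $2i$. The logarithm $\mathsf{N}$ of the unipotent part of the monodromy lowers weights by $2$. Finally, the specialization map $H^i(X_\sigma, \QQ)\to H_{\lim}$ is a morphism of mixed Hodge structures, whose image is the space of monodromy invariants. Now $\xi$ is invariant, and it lies in $\mathsf{N}^i(V\otimes\QQ)\subseteq W_0H_{\lim}$ because the Jordan block has size $i+1$. Morphisms of mixed Hodge structures are strict, so some class $c\in H^i(\Gamma, \ZZ)$ specializes to a non-zero multiple of $\xi$.

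Let $\mathcal{F}=R^i\overline{f}_*\FF_\ell$. Applying~\eqref{eq:nerve} to $X_\sigma$ with its Zariski topology, and passing to \'{e}tale cohomology, we obtain from $c$ an element
\[c_\ell\in H^i_{\text{\'{e}t}}(X_\sigma, \FF_\ell)=\mathcal{F}_\sigma.\]
By the previous paragraph and comparison with the complex topology, for large $\ell$ the germ $c_\ell$ is given away from $\sigma$ by a non-zero section of $V/\ell V$.

Now let $v$ be non-archimedean, and pass to Berkovich spaces over $\CC_v$. For small $r$, the function $z$ identifies a neighbourhood $D(r)$ of $\sigma$ with the disk $|z|_v<r$. We claim that there are a number $r_v$ and open sets $O_k\supseteq E_k^{\an}$ which cover $\overline{f}^{-1}(D(r_v))$, with $O_J=\emptyset$ for $J\notin\Gamma$.

For any given $v$, this follows from the fact that $\overline{X}^{\an}$ is compact and Hausdorff. Indeed, the closed sets $E_k^{\an}$ have open neighbourhoods with the same pattern of intersections, and the image of the complement of their union is a compact set which misses $\sigma$. For all but finitely many $v$ we can do better. Spread $\overline{f}$ out to a projective model in which the preimage of $\sigma$ is the union of the closures $\mathcal{E}_k$ of the $E_k$, and in which $\mathcal{E}_J=\emptyset$ for $J\notin\Gamma$. Let $O_k$ be the set of points which reduce into $\mathcal{E}_k$. This set is open, since the reduction map is anticontinuous, and so the claim holds with $r_v=1$. None of these choices involves $\ell$.

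Let $r<r_v$. The preimage in $\overline{X}^{\an}$ of the closed disk of radius $r$ about $\sigma$ is compact, so it has a closed cover by sets $Z_k$ with $E_k^{\an}\subseteq Z_k\subseteq O_k$. By~\eqref{eq:nerve}, the class $c$ gives a topological cohomology class on this space, and hence a class in $H^i_{\text{\'{e}t}}(\overline{f}^{-1}(D(r)), \FF_\ell)$. The compatibility of~\eqref{eq:nerve} with continuous maps shows that its restriction to $X_\sigma^{\an}$ is the analytification of $c_\ell$.

Higher direct images of torsion sheaves under proper morphisms commute with analytification, with no condition on the residue characteristic~\cite[Section~7.1]{berketale}. We have therefore found a section of $\mathcal{F}^{\an}$ over $D(r)$ whose germ at $\sigma$ is $c_\ell$. On the punctured disk, which is connected, both $\mathcal{F}^{\an}$ and its subsheaf $V/\ell V$ are locally constant. So the section is non-zero and lies in $V/\ell V$ throughout the punctured disk, and the line which it spans is an analytic section of $Y_\ell\to B$ there.

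A function which is integral over $K[z]$ is bounded along this section, and so extends analytically across $z=0$. The section thus extends to $D(r)$. Its value at $\sigma$ is an unramified point, which must be $Q$. Hence the branch at $Q$ has radius at least $r$, for every $r<r_v$.
\end{proof}

At the other points of $Y$ a cruder estimate will do.

\begin{lemma}\label{lem:point}
Let $\ell$ be large, and let $P\in Y(K)$ lie above $t\in U(K)$. There are numbers $0<s_v\leq 1$, almost all equal to $1$, such that the branch at $P$ has radius at least $s_v$ at every $v$, and
\[\sum_v n_v\log\frac{1}{s_v}\leq C\left(h(t)+\log\ell\right).\]
\end{lemma}

\begin{proof}
Let $x=z(t)$, and let $\rho_v$ be the minimum of $1$ and the distances $|x-\alpha|_v$ for finite $\alpha\in\Sigma_0$. The cover $z:Y\to\PP^1$ is \'{e}tale over the disk $D_v=\{|z-x|_v<\rho_v\}$, and since $\Sigma_0$ is Galois-stable we have
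\[\sum_v n_v\log\frac{1}{\rho_v}\leq\sum_{\alpha\in\Sigma_0\setminus\{\infty\}}\mathrm{h}(x-\alpha)\leq Ch(t).\]
For archimedean $v$ the disk is simply connected, and we take $s_v=\rho_v$.

We may also take $s_v=\rho_v$ when $v\notin S$ and $v\nmid\ell$. In this case the cover extends to a finite \'{e}tale cover of the complement of $\Sigma_0$ over the $v$-adic integers. The disk $D_v$ lies in a single residue class, and if this class avoids $\Sigma_0$ then the cover splits over it. Otherwise the class contains one point $\alpha\in\Sigma_0$. Put $w=z-\alpha$, or $w=1/z$ if $\alpha=\infty$. As in Lemma~\ref{lem:inertia}, the cover is split by adjoining $w^{1/m}$, with $m$ prime to the residue characteristic. We have $|w/w(x)-1|_v<1$ on $D_v$, so this root is given there by a convergent binomial series.

At the remaining places we use a theorem of Dwork and Robba~\cite{dr}: if a cover of $\PP^1$ of degree $N$ over $\CC_p$ is \'{e}tale over an open disk of radius $\rho$, then its branches at the centre converge on the open disk of radius $\rho/(Np^{1/(p-1)})$. We may thus take $s_v=\rho_v/(2N)$. These places lie in $S$ or above $\ell$, so the sum of their weights $n_v$ is bounded, while $N\leq\ell^{i+1}\deg z$ by Lemma~\ref{lem:cover}. They therefore add at most $C\log\ell$.
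\end{proof}


\section{Stable lines and places of maximally unipotent reduction}\label{sec:lines}

The next lemma applies to any smooth, projective, geometrically connected curve $Y$ over $K$, with $\mathcal{O}$ and the radii of branches defined as above. Neither the genus nor the height of $Y$ appears in the conclusion.

\begin{lemma}\label{lem:runge}
Let $z:Y\to\PP^1$ have degree $N$, and be unramified at points $Q, P\in Y(K)$ with $z(Q)=0$ and $z(P)=x\in K^*$. Suppose that the branches at $Q$ and $P$ have radii at least $r_v$ and $s_v$, where $0<r_v, s_v\leq 1$ and almost all are equal to $1$. Put
\[\kappa=\sum_vn_v\log\frac{1}{r_v}\quad\text{ and }\quad\psi=\sum_vn_v\log\frac{1}{s_v}.\]
Let $\mathcal{T}$ be a set of non-archimedean places at each of which $|x|_v<r_v=1$, and $P$ is the value at $x$ of the branch at $Q$. Then for every integer $1\leq a\leq N-2$,
\[\sum_{v\in\mathcal{T}}n_v\log\frac{1}{|x|_v}\leq a\kappa+\frac{\psi+2\mathrm{h}(x)+2\log 2}{a}.\]
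\end{lemma}

\begin{proof}
Let $y_1, \dots, y_N$ be a basis for $\mathcal{O}$ over $K[z]$, and let $m$ be a large integer. We form a matrix whose columns are indexed by the functions
\begin{equation}\label{eq:columns}\phi=z^\mu y_\nu,\qquad 0\leq\mu\leq m,\quad 1\leq\nu\leq N.\end{equation}
The column of $\phi$ consists of its first $am$ Taylor coefficients at $Q$, in powers of $z$, followed by its first $m$ Taylor coefficients at $P$, in powers of $z-x$.

This matrix has rank $(a+1)m$ for large $m$. To see this, let $D$ be the polar divisor of $z$. The coordinates of a function in the basis $y_\nu$ are its traces against the dual basis, so there is an $m_0$, independent of $m$, such that the span of the functions~\eqref{eq:columns} contains $H^0(Y, (m-m_0)D)$. Since $a+1<N$, the degree of
\[(m-m_0)D-amQ-mP\]
tends to infinity with $m$, and the Riemann--Roch Theorem shows that the coefficients in question can be prescribed arbitrarily. Let $\Delta\in K^*$ be a non-zero minor of size $(a+1)m$.

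Each $y_\nu$ satisfies a monic equation over $K[z]$. So there are an integer $m_1$ and constants $A_v\geq 1$, almost all equal to $1$, such that
\[|y_\nu|_v\leq A_v\max\{1, |z|_v\}^{m_1}\]
at every $\CC_v$-point where $z$ is finite. These depend on $Y$, but not on $m$. Put $\theta_v=1$ if $v$ is archimedean, and $\theta_v=0$ otherwise. By Cauchy's inequality, the coefficient of $z^k$ at $Q$ in a function~\eqref{eq:columns} has absolute value at most $A_vr_v^{-k}$. Similarly, the coefficient of $(z-x)^k$ at $P$ has absolute value at most
\[A_v\left(2^{\theta_v}\max\{1, |x|_v\}\right)^{m+m_1}s_v^{-k}.\]
Expanding the determinant, we have for every $v$
\begin{multline}\label{eq:general}
\log|\Delta|_v\leq\frac{a^2m^2}{2}\log\frac{1}{r_v}+\frac{m^2}{2}\log\frac{1}{s_v}+m(m+m_1)\left(\log^+|x|_v+\theta_v\log 2\right)\\
+(a+1)m\log A_v+\theta_v\log\big(((a+1)m)!\big).
\end{multline}

For $v\in\mathcal{T}$ there is a better bound. Write $\phi=\sum c_kz^k$ at $Q$, so that $|c_k|_v\leq A_v$. The branch at $Q$ passes through $P$, where $z$ is unramified, so the expansion at $P$ is obtained by re-expanding this series about $x$. The coefficient of $(z-x)^l$ is therefore
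\[\sum_{k\geq l}\binom{k}{l}x^{k-l}c_k.\]
The terms with $k<am$ form a linear combination of the first $am$ rows, with multipliers which do not depend on $\phi$. We may remove them without changing $\Delta$, and what remains has absolute value at most $A_v|x|_v^{am-l}$. Since $\sum_{0\leq l<m}(am-l)\geq(a-\frac{1}{2})m^2$, we obtain
\begin{equation}\label{eq:special}
\log|\Delta|_v\leq(a+1)m\log A_v-\left(a-\frac{1}{2}\right)m^2\log\frac{1}{|x|_v}.
\end{equation}

Now apply the product formula to $\Delta$, using~\eqref{eq:special} for $v\in\mathcal{T}$ and~\eqref{eq:general} elsewhere. Dividing by $m^2$ and letting $m\to\infty$ removes every term which involves $A_v$ or $m_1$, as well as the factorial. We are left with
\[\left(a-\frac{1}{2}\right)\sum_{v\in\mathcal{T}}n_v\log\frac{1}{|x|_v}\leq\frac{a^2\kappa}{2}+\frac{\psi}{2}+\mathrm{h}(x)+\log 2,\]
and the lemma follows because $a-\frac{1}{2}\geq\frac{a}{2}$.
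\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lines}]
Let $\ell$ be large, and let $P\in Y_\ell(K)$ be the point above $t$ given by the stable line. Let $\mathcal{T}$ be the set of places which occur in the sum, and let $W$ be the value of the sum. We may assume that $\mathcal{T}$ is non-empty. Put $x=z(t)$. For $v\in\mathcal{T}$ the point $t$ lies in the residue disk of $\sigma$, and $v(x)=e_v(t, \sigma)$, so that
\[W=\sum_{v\in\mathcal{T}}n_v\log\frac{1}{|x|_v}.\]

Let $v\in\mathcal{T}$. Since $\ell\nmid e_v(t, \sigma)$, Lemma~\ref{lem:inertia} shows that the inertia group at $v$ preserves only one line in $V_t/\ell V_t$. So $P$ is the only $K_v$-point of $Y_\ell$ above $t$. On the other hand, the branch at $Q$ converges at $x$ by Lemma~\ref{lem:cusp}, and its value is a $K_v$-point. The image of this value in $B$ is the point of the residue disk of $\sigma$ at which $z=x$, namely $t$. The value of the branch is therefore $P$, and in particular $P$ lies on the component $Y$.

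We may now apply Lemma~\ref{lem:runge}. We have $\kappa\leq C$ by Lemma~\ref{lem:cusp}, $\psi\leq C(h(t)+\log\ell)$ by Lemma~\ref{lem:point}, and $N\geq\ell+1$ by Lemma~\ref{lem:cover}. Since $\mathrm{h}(x)\leq Ch(t)$, it follows that
\[W\leq Ca+\frac{C\left(h(t)+\log\ell\right)}{a}\]
for every integer $1\leq a\leq\ell-1$. Taking $a$ to be the smaller of $\ell-1$ and $\lceil\sqrt{h(t)+\log\ell}\,\rceil$ proves the theorem.
\end{proof}

\begin{remark}
The hypothesis on $\gamma_\sigma$ has two separate roles. The size of the Jordan block places $\xi$ in weight zero, which gives Lemma~\ref{lem:cusp}. The absence of other blocks forces $P$ to approach the same point $Q$ at all the places of $\mathcal{T}$. With a second unipotent block there would be more than $\ell$ unramified points above $\sigma$, and $P$ could approach a different one at each place.
\end{remark}


\section{The proofs of Theorems~\ref{th:radical} and~\ref{th:abc}}\label{sec:torsion}

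We return to the original open set $U$, and fix $j$ with $2j\neq i$. Note that $T_j(t)$ has an element of order $\ell$ exactly when $(V_t/\ell V_t)(j)$ has a non-zero $G_K$-invariant vector, and that such a vector gives a stable line in $V_t/\ell V_t$. We begin with two standard estimates.

\begin{lemma}\label{lem:standard}
The following hold for $t\in U(K)$.
\begin{enumerate}
\item\label{it:weil} If $T_j(t)$ has an element of prime order $\ell$, then $\ell\leq(2h(t))^C$.
\item\label{it:primary} For each prime $\ell$, the order of the $\ell$-primary part of $T_j(t)$ is bounded independently of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~\eqref{it:weil} we may assume that $\ell$ is large. Consider the rational primes which lie below a place of $S$, or below a place at which $t$ meets $\Sigma$. The sum of their logarithms is at most $Ch(t)$. By Chebyshev's estimate there are at least two other primes of size at most $Ch(t)$, for a larger $C$, and one of these differs from $\ell$. Let $v$ be a place above it, with residue field of order $q$.

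The fibre $X_t$ has good reduction at $v$. By Deligne~\cite{weil}, the characteristic polynomial $\Phi$ of the geometric Frobenius on its $i$th cohomology has integer coefficients, and roots of absolute value $q^{i/2}$. The invariant vector shows that $q^j$ is a root of $\Phi$ modulo $\ell$. Since $2j\neq i$, the rational number $\Phi(q^j)$ is non-zero. Its numerator is divisible by $\ell$ and has size at most $q^C$, which proves~\eqref{it:weil}.

For~\eqref{it:primary}, let $G$ be the image of the arithmetic fundamental group of $U$ acting on $V\otimes\ZZ_\ell(j)$, and let $G_t\subseteq G$ be the image of $G_K$ attached to $t$. The theorem of Cadoret and Tamagawa~\cite[Theorem~1.1]{ct} states that if the Lie algebra of the geometric monodromy group is perfect, then for all but finitely many $t\in U(K)$ the group $G_t$ is open in $G$, of index bounded independently of $t$. The hypothesis holds for the cohomology of a smooth projective family, by Deligne's semisimplicity theorem (see~\cite[Section~5]{ct}), and it passes to subrepresentations and Tate twists.

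The weight $i-2j$ is non-zero, so $G_t$ has no non-zero invariants in $V\otimes\QQ_\ell(j)$. Its invariants in $V\otimes\QQ_\ell/\ZZ_\ell(j)$ are therefore finite, for every $t$. A compact $\ell$-adic Lie group has only finitely many open subgroups of a given index, so up to conjugacy only finitely many groups $G_t$ occur. This proves~\eqref{it:primary}.
\end{proof}

By Lemma~\ref{lem:standard}\eqref{it:primary}, both theorems will follow once we have bounded the primes $\ell$ for which $T_j(t)$ has an element of order $\ell$. Such an element makes $N_\sigma(t)$ small. In the next lemma, $1/m_\sigma$ is read as $0$ when $m_\sigma=\infty$.

\begin{lemma}\label{lem:radical}
Let $\sigma\in\Sigma(K)$ and $\epsilon>0$. If $\ell$ is large and $T_j(t)$ has an element of order $\ell$, then
\[N_\sigma(t)\leq\left(\frac{1+\epsilon}{m_\sigma}+\frac{C}{\ell}\right)h(t)+C_\epsilon\sqrt{h(t)}.\]
\end{lemma}

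\begin{proof}
By Lemma~\ref{lem:standard}\eqref{it:weil} we have $\log\ell\leq C\sqrt{h(t)}$. The places above $\ell$ contribute at most $\log\ell$ to $N_\sigma(t)$, and so may be ignored. Since the divisor $\sigma$ has degree one, the comparison of heights on a curve gives
\begin{equation}\label{eq:total}\sum_{v\notin S}e_v(t, \sigma)\deg(v)\leq(1+\epsilon)h(t)+C_\epsilon.\end{equation}

Suppose that $\sigma$ is maximally unipotent. By~\eqref{eq:total}, the places at which $e_v(t, \sigma)$ is a positive multiple of $\ell$ contribute at most $Ch(t)/\ell$. By Theorem~\ref{th:lines}, the others contribute at most $C\sqrt{h(t)}+Ch(t)/\ell$.

Suppose instead that $m_\sigma$ is finite, and let $v\notin S$ be a place with $v\nmid\ell$ and $e=e_v(t, \sigma)>0$. The cyclotomic character modulo $\ell$ is unramified at $v$, so the inertia group fixes a non-zero vector in $V_t/\ell V_t$. By Lemma~\ref{lem:inertia}, $\ell$ divides $\det(\gamma_\sigma^e-1)$. For $1\leq e<m_\sigma$ these determinants are finitely many non-zero integers, so for large $\ell$ we must have $e\geq m_\sigma$. The bound now follows from~\eqref{eq:total}.
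\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:radical}]
Suppose that $N_\sigma(t)\geq\delta h(t)$, and that $T_j(t)$ has an element of large prime order $\ell$. Lemma~\ref{lem:radical} gives
\[\delta h(t)\leq\frac{C}{\ell}h(t)+C\sqrt{h(t)}.\]
Either $\ell\leq 2C/\delta$, or else $h(t)\leq(2C/\delta)^2$. In the second case $\ell$ is bounded by Lemma~\ref{lem:standard}\eqref{it:weil}.
\end{proof}

We use the $abc$ Conjecture in the form of Vojta's inequality for curves. By an argument of Elkies~\cite{elkies} with Belyi maps, carried out in general by van Frankenhuysen~\cite{vf}, the conjecture for $K$ implies the following. For distinct $\sigma_1, \dots, \sigma_n\in B(K)$ and any $\epsilon>0$, there is a constant $C_\epsilon$ with
\begin{equation}\label{eq:abc}(2g-2+n-\epsilon)h(t)\leq\sum_{k=1}^nN_{\sigma_k}(t)+C_\epsilon\end{equation}
for all other points $t\in B(K)$. The device of comparing this inequality with a sum split according to whether the multiplicities are divisible by a given integer is used by Ingram~\cite[Section~4]{ingram} to bound canonical heights from below.

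\begin{proof}[Proof of Theorem~\ref{th:abc}]
Let $\chi$ be as in~\eqref{eq:chi}, and take $\epsilon=\chi/(2n+2)$. Suppose that $T_j(t)$ has an element of large prime order $\ell$. Applying Lemma~\ref{lem:radical} at each $\sigma_k$, and substituting in~\eqref{eq:abc}, we have
\[(2g-2+n-\epsilon)h(t)\leq\left(\sum_{k=1}^n\frac{1}{m_{\sigma_k}}+n\epsilon+\frac{C}{\ell}\right)h(t)+C\sqrt{h(t)}.\]
By our choice of $\epsilon$, this reads
\[\frac{\chi}{2}h(t)\leq\frac{C}{\ell}h(t)+C\sqrt{h(t)}.\]
So either $\ell\leq 4C/\chi$ or $h(t)\leq(4C/\chi)^2$, and in the second case Lemma~\ref{lem:standard}\eqref{it:weil} again bounds $\ell$. Only finitely many primes occur, and Lemma~\ref{lem:standard}\eqref{it:primary} completes the proof.
\end{proof}

\begin{remark}
If $B=\PP^1$ and the points $0$, $1$ and $\infty$ are all maximally unipotent, then the exponent in the $abc$ Conjecture is irrelevant. The same proof works given any inequality of the form
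\[h(t)\leq A\left(N_0(t)+N_1(t)+N_\infty(t)+1\right),\]
since the coefficient of $h(t)$ in Lemma~\ref{lem:radical} then tends to zero as $\ell$ grows.
\end{remark}


\begin{thebibliography}{99}

\bibitem{berketale} V.~G. Berkovich, \'{E}tale cohomology for non-Archimedean analytic spaces, \emph{Publ. Math. IH\'{E}S} 78 (1993).

\bibitem{berkweight} V.~G. Berkovich, A non-Archimedean interpretation of the weight zero subspaces of limit mixed Hodge structures, in \emph{Algebra, Arithmetic, and Geometry: in honor of Yu.~I. Manin}, Birkh\"{a}user, 2009.

\bibitem{bp} Yu. Bilu and P. Parent, Serre's uniformity problem in the split Cartan case, \emph{Ann. of Math.} 173 (2011).

\bibitem{bombieri} E. Bombieri, On Weil's ``th\'{e}or\`{e}me de d\'{e}composition'', \emph{Amer. J. Math.} 105 (1983).

\bibitem{ct} A. Cadoret and A. Tamagawa, A uniform open image theorem for $\ell$-adic representations, I, \emph{Duke Math. J.} 161 (2012).

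\bibitem{ctss} J.-L. Colliot-Th\'{e}l\`{e}ne, J.-J. Sansuc, and C. Soul\'{e}, Torsion dans le groupe de Chow de codimension deux, \emph{Duke Math. J.} 50 (1983).

\bibitem{hodge} P. Deligne, Th\'{e}orie de Hodge, II, \emph{Publ. Math. IH\'{E}S} 40 (1971).

\bibitem{weil} P. Deligne, La conjecture de Weil, I, \emph{Publ. Math. IH\'{E}S} 43 (1974).

\bibitem{dr} B. Dwork and P. Robba, On natural radii of $p$-adic convergence, \emph{Trans. Amer. Math. Soc.} 256 (1979).

\bibitem{elkies} N.~D. Elkies, $ABC$ implies Mordell, \emph{Internat. Math. Res. Notices} (1991), no.~7.

\bibitem{ehk} J.~S. Ellenberg, C. Hall, and E. Kowalski, Expander graphs, gonality, and variation of Galois representations, \emph{Duke Math. J.} 161 (2012).

\bibitem{vf} M. van Frankenhuysen, The $ABC$ conjecture implies Vojta's height inequality for curves, \emph{J. Number Theory} 95 (2002).

\bibitem{gg} Z. Gao and K. Gu, Uniformity in rational torsion and small points on abelian varieties, arXiv:2608.22285.

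\bibitem{sga1} A. Grothendieck, \emph{Rev\^{e}tements \'{e}tales et groupe fondamental} (SGA~1), Lecture Notes in Math. 224, Springer, 1971.

\bibitem{hst} M. Harris, N. Shepherd-Barron, and R. Taylor, A family of Calabi--Yau varieties and potential automorphy, \emph{Ann. of Math.} 171 (2010).

\bibitem{hs} M. Hindry and J.~H. Silverman, The canonical height and integral points on elliptic curves, \emph{Invent. Math.} 93 (1988).

\bibitem{ingram} P. Ingram, Canonical heights and preperiodic points for certain weighted homogeneous families of polynomials, arXiv preprint, 2015.

\bibitem{laurent} M. Laurent, Linear forms in two logarithms and interpolation determinants, \emph{Acta Arith.} 66 (1994).

\bibitem{mazur} B. Mazur, Modular curves and the Eisenstein ideal, \emph{Publ. Math. IH\'{E}S} 47 (1977).

\bibitem{merel} L. Merel, Bornes pour la torsion des courbes elliptiques sur les corps de nombres, \emph{Invent. Math.} 124 (1996).

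\bibitem{openai} OpenAI, The $abc$ conjecture, preprint, December 2026.

\bibitem{ps} C.~A.~M. Peters and J.~H.~M. Steenbrink, \emph{Mixed Hodge Structures}, Springer, 2008.

\bibitem{turcas} G.~C. Turcas, On Serre's uniformity question and the Bombieri--Lang conjecture, arXiv:2612.13015.

\end{thebibliography}

\end{document}
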